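\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{$\Delta$-spaces and $\nabla$-spaces from colored nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melikhov's theorem that a locally finite-dimensional Polish space has the
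fine shape of an inverse limit of non-degenerate simplicial maps.
The complexes are read off from a sequence of colored closed covers, and the bonding maps are
non-degenerate because they preserve colors.
The equivalence is realized by a cell-like perfect map.

With the colors omitted, the same argument proves the companion theorem on arbitrary Polish spaces
and arbitrary simplicial maps.
\end{abstract}

\maketitle

\section{Introduction}

Consider an inverse sequence $\dots\xrightarrow{p_1}|K_1|\xrightarrow{p_0}|K_0|$ in which the $|K_i|$ are
simplicial complexes with the metric topology and the $p_i$ are simplicial.
Following Kodama \cite{Ko}, one calls its limit a {\it $\Delta$-space}.
Following Melikhov \cite{M3}, one calls it a {\it $\nabla$-space} if in addition every $p_i$ is
{\it non-degenerate}, that is, injective on each simplex.

\begin{example}\label{line}
Color the intervals $[2^{-i}k,\,2^{-i}(k+1)]$, $k\in\Z$, red, and their translates by $\frac13$ blue.
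Let $K_i$ be the graph with these intervals as vertices, in which a red interval is joined to
a blue one if they meet.
Sending each interval to the interval of the same color and of twice the length that contains it,
we get a simplicial map $K_{i+1}\to K_i$.
No edge is collapsed, since the ends of an edge have different colors.
So $Y=\lim|K_i|$ is a $\nabla$-space.

A point of $Y$ determines nested sequences of intervals shrinking to one real number, whence a map $Y\to\R$.
No real number is an endpoint of both a red and a blue interval.
Therefore every fiber of this map is a cone: either one edge, or two edges with a common vertex.
\end{example}

We will see that this example already contains the proof of the two main theorems of \cite{M3}.

\begin{maintheorem}\label{A}
For every Polish space $X$ there exist a Polish $\Delta$-space $Y$ and a cell-like perfect map
$\xi\colon Y\to X$ which is a fine shape equivalence.

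The complexes defining $Y$ can be taken countable, locally finite and finite-dimensional.
\end{maintheorem}

For compacta, results of this kind go back to Kodama \cite{Ko}; see also \cite{RT} and the theorem of Dydak
quoted in the introduction of \cite{DKTT}.
The statement above is due to Melikhov \cite[Theorem 4.1]{M3}.
It can also be extracted from the earlier work of D\c{e}bski, Kawamura, Tuncal{\i} and Tymchatyn \cite{DKTT},
who use nerves of closed covers and even obtain a homotopy equivalence (see Remark \ref{dktt}).
Our space $Y$ in Theorem \ref{A} is essentially theirs, and we claim no novelty for it.
The main result is the next one.

\begin{maintheorem}\label{B}
For every locally finite-dimensional Polish space $X$ there exist a locally finite-dimensional Polish
$\nabla$-space $Y$ and a cell-like perfect map $\xi\colon Y\to X$ which is a fine shape equivalence.

The complexes defining $Y$ can be taken countable and locally finite, and if $\dim X\le n$,
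then $Y$ can be chosen with $\dim Y\le n$.
\end{maintheorem}

Melikhov proved that $X$ is fine shape equivalent to a locally finite-dimensional $\nabla$-space, and
obtained a cell-like perfect map when $X$ is finite-dimensional \cite[Theorems 4.1 and 5.1]{M3}.
He also showed that the Taylor compactum does not have the fine shape of any $\nabla$-space, so
the hypothesis on dimension cannot be dropped.
His proof, the only one known to us, has three stages.
An Isbell expansion of $X$ is made simplicial by approximation and subdivision.
Each complex is then replaced by a ``non-degenerate resolution'', which is shown to collapse back onto
the complex by a nested induction.
Finally, unbounded dimension is treated by a mapping telescope of finite-dimensional $\Delta$-subspaces.

The proof below needs none of these stages, because degenerate maps never appear in it.
We write $X$ as a union of zero-dimensional sets $A_c$, one for each color $c$.
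For each $c$ we take fine closed covers whose members do not overlap on $A_c$, and in the nerve of
all these covers together we keep only the simplexes whose vertices have distinct colors.
The bonding maps preserve colors and hence are non-degenerate.
Near a point of $A_c$ there is only one vertex of color $c$ at each level, so the part of the complex
lying over each nearby point is a cone with this apex.
Straight-line homotopies toward the apexes then give the fine shape equivalence.

Splitting a cover into $n+1$ colors is a classical device of dimension theory (see, for instance, \cite{Os}).
The passage from nested closed covers to a perfect map, in Proposition \ref{nerves}, follows \cite{DKTT}.
Lemma \ref{star} is in the spirit of Cellina's approximate selections \cite{Ce} and of Ancel's work on
cell-like relations \cite{An}.
We use no results of these papers or of \cite{M3}: only the definition of fine shape and textbook facts of
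general topology and dimension theory.

In \S\ref{limits} we prove a criterion for a limit of subcomplexes of nerves to have the fine shape of $X$.
It is applied to Theorem \ref{A} in \S\ref{delta} and to Theorem \ref{B} in \S\ref{nabla}.

\section{Limits of nerves}\label{limits}

All spaces are metrizable, maps of spaces are continuous, $X$ is nonempty, and $\N=\{0,1,\dots\}$.

\subsection{Fine shape}

We recall the definitions from \cite{M1} (see also \cite[\S2]{Ze}).
A closed subset $X$ of $M$ is {\it homotopy negligible} if there is a homotopy $h_t\colon M\to M$ with $h_0=\id$
and $h_t(M)\subset M\setminus X$ for $t>0$.
Every space is a closed homotopy negligible subset of some absolute retract (AR); for instance,
a closed subset $X$ of $\R^\infty$ is such in $\R^\infty\times[0,1]$, as $X\times\{0\}$.

Let $Z\subset N$ and $X\subset M$ be closed homotopy negligible subsets of ARs.
A map $N\setminus Z\to M\setminus X$ is {\it approaching} if the image of every sequence converging to a point
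of $Z$ has a cluster point in $X$.
A homotopy is approaching if it has this property with respect to $Z\times[0,1]\subset N\times[0,1]$.
Fine shape morphisms $Z\to X$ are the approaching homotopy classes of approaching maps; the choice of $N$ and $M$
does not matter.
A map $\xi\colon Z\to X$ induces the class of $\pi|_{N\setminus Z}$, where $\pi\colon N\to M$ is any extension of
$\xi$ with $\pi^{-1}(X)=Z$.
If this class is invertible, $\xi$ is a {\it fine shape equivalence}.

A map is {\it perfect} if it is closed and has compact fibers.
It is {\it cell-like} if moreover every fiber has the fine shape of a point.

\subsection{Star-shaped fibers}

Let $Q$ be a product of countably many copies of $[0,1]$.
A subset of $Q$ is {\it star-shaped about} $s$ if it contains $s$ and the segments joining $s$ to all of its points.
For $Z\subset X\times Q$ we write $Z(x)=\{q\in Q\mid (x,q)\in Z\}$.

\begin{lemma}\label{star}
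Let $Z_0\supset Z_1\supset\dots$ be closed subsets of $X\times Q$, and let $s_i\colon X\to Q$ be maps such that
$Z_i(x)$ is star-shaped about $s_i(x)$ for all $i$ and $x$.
Then the projection $\xi$ of $Z=\bigcap_i Z_i$ to $X$ is a cell-like perfect map and a fine shape equivalence.
\end{lemma}

The inverse will be $m\mapsto(m,s_r(m))$, where $r\to\infty$ slowly enough as $m$ approaches $X$.

\begin{proof}
Since $Q$ is compact and $Z$ is closed, $\xi$ is perfect and all the $Z(x)$ are nonempty.
It suffices to prove that $\xi$ is a fine shape equivalence: applying this with $\{x\}$ in place of $X$
shows that $Z(x)$ has the fine shape of a point.

\smallskip
{\it The ambient spaces.}
Let $X$ be closed and homotopy negligible in an AR $M$, with $h_t$ as above, and put
\[N=Z\cup\big((M\setminus X)\times Q\big)\subset M\times Q.\]
Then $Z$ is closed in $N$, and is homotopy negligible by means of $h_t\times\id$.
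Also $N$ is an AR.
Indeed, a map into $N$ defined on a closed subset $A$ of a space $B$ extends to a map $g\colon B\to M\times Q$.
If $t\colon B\to[0,1]$ vanishes exactly on $A$, then $b\mapsto(h_{t(b)}\times\id)(g(b))$ is an extension with
values in $N$.
So $\xi$ induces the class of the projection $\pi\colon(M\setminus X)\times Q\to M\setminus X$.

Fix a metric $d\le1$ on $M\times Q$.
For real $r\ge0$ let $W_r$ be the set of points at distance $\le2^{-i}$ from $Z_i$, where $i=\lfloor r\rfloor$.
These sets are closed, they decrease as $r$ grows, and their intersection is $Z$.
As $Q$ is compact, it follows that
\begin{equation}\label{cluster}
\parbox{0.85\textwidth}{if $(m_k,q_k)\in W_{r_k}$, where $r_k\to\infty$ and the $m_k$ converge,
then the sequence $(m_k,q_k)$ has a cluster point in $Z$.}
\end{equation}

\smallskip
{\it The choice of speed.}
Extend each $s_i$ over $M$ by Tietze's theorem, and interpolate:
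$s_{i+t}=(1-t)s_i+ts_{i+1}$ for $t\in[0,1]$.
For $z=(m,q)\in M\times Q$ consider the triangle
\[T_i(z)=\{m\}\times\conv\{q,\,s_i(m),\,s_{i+1}(m)\},
\qquad\text{and let}\quad\delta_i(z)=\max_{w\in T_i(z)}d(w,Z_i).\]
The function $\delta_i$ is continuous, and $\delta_i(z)=0$ implies $z\in Z_i$.
Conversely, if $(x,q)\in Z$, then the segment from $q$ to $s_{i+1}(x)$ lies in $Z_{i+1}(x)\subset Z_i(x)$.
Hence so does the cone over it with apex $s_i(x)$ lie in $Z_i(x)$, that is, $\delta_i(x,q)=0$.
Thus the continuous function $\delta=\sup_i2^{-i}\delta_i$ vanishes exactly on $Z$.
Put
\[\sigma(z)=-\log_4\delta(z),\qquad \tau(m)=\max_{q\in Q}\sigma(m,q).\]
These are continuous functions with values in $[0,\infty]$, and $\sigma^{-1}(\infty)=Z$, $\tau^{-1}(\infty)=X$.
If $i\le\sigma(z)$, then $\delta_i(z)\le2^i\,4^{-\sigma(z)}\le2^{-i}$.
In other words, for real $r\ge 0$,
\begin{equation}\label{triangle}
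T_{\lfloor r\rfloor}(z)\subset W_r\quad\text{whenever }r\le\sigma(z).
\end{equation}
Applying this to a point $z=(m,q)$ with $\sigma(z)=\tau(m)$, we get
\begin{equation}\label{section}
(m,s_r(m))\in W_r\quad\text{whenever }r\le\tau(m).
\end{equation}

\smallskip
{\it The inverse.}
Define $f\colon M\setminus X\to(M\setminus X)\times Q$ by $f(m)=(m,s_{\tau(m)}(m))$.
By \eqref{section} and \eqref{cluster}, $f$ is approaching, and clearly $\pi f=\id$.
To deform $\id$ into $f\pi$, move a point $z=(m,q)$ within $\{m\}\times Q$ in two steps.
First move $q$ linearly to $s_{\sigma(z)}(m)$.
Then follow the path $s_r(m)$ as $r$ runs linearly from $\sigma(z)$ up to $\tau(m)$.
The point stays in $W_{\sigma(z)}$, by \eqref{triangle} during the first step and by \eqref{section}
during the second.
If $z_k$ converges to a point of $Z$, then $\sigma(z_k)\to\infty$.
So this homotopy is approaching by \eqref{cluster}.
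\end{proof}

\subsection{Subcomplexes of nerves}\label{setting}

A simplex is regarded as a nonempty finite set of vertices.
If the vertices of a complex $K$ lie in a set $V$, then $|K|\subset[0,1]^V$ consists of the functions with sum $1$
whose support is a simplex of $K$.
The metric ($\ell_1$) topology of $|K|$ agrees with the topology of coordinatewise convergence.
A vertex $v$ of $K$ is an {\it apex} of $K$ if $S\cup\{v\}\in K$ for all $S\in K$.

Let $X$ be a separable complete metric space.
Suppose we are given countable sets $V_i$, functions $p_i\colon V_{i+1}\to V_i$, and for each $i\in\N$
a locally finite family $(F_v)_{v\in V_i}$ of closed, possibly empty, subsets of $X$ such that
\begin{equation}\label{nested}
\diam F_v\le2^{-i}\ \text{ for }v\in V_i,\qquad F_v\subset F_{p_i(v)}\ \text{ for }v\in V_{i+1}.
\end{equation}
The {\it nerve} of the $i$th family consists of the nonempty finite sets $S\subset V_i$ for which
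$F_S=\bigcap_{v\in S}F_v$ is nonempty.
The $p_i$ are simplicial maps between the nerves.
Let $K_i$ be subcomplexes of the nerves with $p_i(K_{i+1})\subset K_i$, and for $x\in X$ put
\[K_i(x)=\{S\in K_i\mid x\in F_S\}.\]
This is a finite subcomplex of $K_i$, and $p_i(K_{i+1}(x))\subset K_i(x)$.

\begin{proposition}\label{nerves}
Suppose that for each $i$ every point of $X$ has a neighborhood $O$ such that the complexes $K_i(x)$, $x\in O$,
have a common apex.
Then $Y=\lim|K_i|$ is Polish, and there is a cell-like perfect map $\xi\colon Y\to X$ which is a fine shape
equivalence and has fibers $\xi^{-1}(x)=\lim|K_i(x)|$.
\end{proposition}

\begin{proof}
Let $Q=\prod_i[0,1]^{V_i}$, with points written $q=(q_0,q_1,\dots)$; thus $Y\subset Q$.
For $S\in K_i$ let $Q_S$ consist of those $q$ for which $q_i$ lies in the simplex $|S|$ and
$q_j=p_j(q_{j+1})$ for all $j<i$.
This set is compact and convex.
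Put
\[Z_i=\bigcup_{S\in K_i}F_S\times Q_S.\]
The family $(F_S)_{S\in K_i}$ is locally finite, so $Z_i$ is closed in $X\times Q$.
By \eqref{nested}, $Z_{i+1}\subset Z_i$.
The intersection $Z$ of the $Z_i$ is Polish, and $Z(x)=\lim|K_i(x)|$.

For $v\in V_i$ let $O_v$ be the interior of the set of all $x$ such that $v$ is an apex of $K_i(x)$.
The $O_v$ cover $X$ by the hypothesis, and they form a locally finite family since $O_v\subset F_v$.
Take a partition of unity $(\varphi_v)_{v\in V_i}$ subordinate to them.
Let $s_i(x)$ be the point $q\in Q$ with
\[q_i=\sum_{v\in V_i}\varphi_v(x)\,v,\qquad q_j=p_j(q_{j+1})\ \text{ for }j<i,\qquad q_j=0\ \text{ for }j>i.\]
It depends continuously on $x$.
Every point of the nonempty set $Z_i(x)$ lies in $Q_S$ for some $S\in K_i(x)$.
Adding to $S$, one at a time, the apexes $v$ with $\varphi_v(x)>0$, we obtain a simplex $S'\in K_i(x)$.
The convex set $Q_{S'}\subset Z_i(x)$ contains both $Q_S$ and $s_i(x)$.
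So $Z_i(x)$ is star-shaped about $s_i(x)$, and Lemma \ref{star} applies to the projection $Z\to X$.

It remains to check that the other projection $Z\to Y$ is a homeomorphism.
Given $q\in Y$, let $S_i\in K_i$ be the support of $q_i$.
Then $p_i(S_{i+1})=S_i$, so the $F_{S_i}$ are nested nonempty closed sets with diameters tending to $0$.
By completeness they have exactly one common point $\xi(q)$.
Since $q_i\in|K_i(x)|$ if and only if $x\in F_{S_i}$, the set $Z$ is the graph of $\xi$.
Finally, fix $i$ and $v\in S_i$.
The points $q'\in Y$ with $q'_i(v)>0$ form a neighborhood of $q$, and $\xi$ sends it into $F_v$,
which has diameter $\le2^{-i}$.
Hence $\xi$ is continuous.
\end{proof}

\section{$\Delta$-resolution}\label{delta}

\subsection{Covers by boxes}\label{boxes}

A Polish space $X$ can be regarded as a closed subset of $\R^\infty$ \cite[\S4.3]{GT}.
We give it the complete metric $\sup_{l\ge0}\min(|x_l-y_l|,2^{-l})$.
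For each $j\in\N$ the boxes
\[\{x\in X\mid |2^{j+1}x_l-n_l|<1\text{ for }l=0,\dots,j\},\qquad(n_0,\dots,n_j)\in\Z^{j+1},\]
form an open cover of $X$, which we enumerate as $(U_{jk})_{k\in\N}$.
For fixed $j$ the closures $\overline U_{jk}$ form a locally finite family, they have diameter $\le2^{-j}$,
and each of them meets $\overline U_{jk'}$ for at most $5^{j+1}$ indices $k'$.

\subsection{The $\Delta$-space $Y$}

\begin{proof}[Proof of Theorem \ref{A}]
Let $V_i=\N^{i+1}$, let $p_i$ forget the last coordinate, and for $v=(k_0,\dots,k_i)$ put
$F_v=\overline U_{0k_0}\cap\dots\cap\overline U_{ik_i}$.
Let $K_i$ be the whole nerve.
The number of neighbors of a vertex of $K_i$ is bounded in terms of $i$, so $K_i$ is locally finite and
finite-dimensional.
Each $K_i(x)$ is a simplex with all its faces, so $v$ is an apex of $K_i(x)$ for all $x$ in the open set
$U_{0k_0}\cap\dots\cap U_{ik_i}$.
These open sets cover $X$, and Proposition \ref{nerves} applies.
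\end{proof}

\begin{remark}\label{dktt}
As observed in \cite{DKTT}, in this situation one can take the partitions of unity to be products of those
subordinate to the covers $(U_{jk})_k$.
Then the maps $X\to|K_i|$ commute with the bonding maps and give a section of $\xi$.
The fibers being convex, $\xi$ is a homotopy equivalence.
Lemma \ref{star} is what replaces this argument in the next section, where the fibers need not be convex and
the maps $X\to|K_i|$ need not commute with the bonding maps.
\end{remark}

\section{$\nabla$-resolution}\label{nabla}

We need the following standard facts about separable metrizable spaces.
\begin{itemize}
\item[(D1)] A space of dimension $\le n$ is a union of $n+1$ subspaces of dimension $\le0$ \cite[1.5.8]{DT}.
\item[(D2)] Let $A\subset X$ have dimension $\le0$, and let $G\subset U\subset X$ with $G$ closed and $U$ open.
Then there is an open set $W$ with $G\subset W\subset U$ whose frontier misses $A$ \cite[1.2.11]{DT}.
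\item[(D3)] Having dimension $\le n$ is preserved by passing to subspaces, to countable unions of closed subspaces,
and to limits of inverse sequences \cite[1.1.2, 1.5.3, 1.13.4]{DT}.
\item[(C1)] Every open cover has a countable open refinement which is {\it star-finite}, i.e.\ each of its
members meets only finitely many others \cite[5.3.11]{GT}. Such a cover is locally finite.
\item[(C2)] For every locally finite open cover $(U_k)$ there are closed sets $G_k\subset U_k$ whose interiors
cover the space \cite[1.5.18]{GT}.
\end{itemize}

\subsection{Colored covers}

\begin{lemma}\label{cut}
Let $X$ be a separable metrizable space, $A\subset X$ a subset of dimension $\le0$, and $(U_k)_{k\in\N}$
a locally finite open cover of $X$.
Then $X$ is covered by closed sets $E_k\subset\overline U_k$ such that each point of $A$ lies in $E_k$ for
exactly one $k$.
\end{lemma}

\begin{proof}
By (C2) and (D2), $X$ is covered by open sets $W_k\subset U_k$ whose frontiers miss $A$.
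Put $E_k=\overline W_k\setminus\bigcup_{l<k}W_l$.
A point $x$ lies in $E_k$ for the least $k$ such that $x\in W_k$.
If $x\in A$, it lies in no other $E_l$, because then $x\in\overline W_l$ implies $x\in W_l$.
\end{proof}

\begin{lemma}\label{colors}
Let $X$ be a locally finite-dimensional separable metrizable space.
There exist a countable set $C$ of ``colors'', a locally finite and star-finite family $(X_c)_{c\in C}$ of
closed subsets of $X$, and sets $A_c\subset\Int X_c$ of dimension $\le0$ which cover $X$.
If $\dim X\le n$, then $n+1$ colors suffice.
\end{lemma}

\begin{proof}
By (C1), (C2) and (D3) there is a countable, locally finite and star-finite family of closed finite-dimensional
sets $G_m$ whose interiors cover $X$.
If $\dim X\le n$, use the single set $G_0=X$.
By (D1), $\Int G_m$ is a union of finitely many (in the latter case, $n+1$) sets $A_{(m,l)}$ of dimension $\le0$.
Take the pairs $(m,l)$ as colors and put $X_{(m,l)}=G_m$.
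\end{proof}

\subsection{The $\nabla$-space $Y$}

\begin{proof}[Proof of Theorem \ref{B}]
Take the metric and the covers $(U_{jk})_k$ of \S\ref{boxes}, and the sets $A_c\subset X_c$ of Lemma \ref{colors}.
For each $c\in C$ and $j\in\N$, Lemma \ref{cut} applied to $A_c$ and $(U_{jk})_k$ gives a closed cover
$(E^c_{jk})_k$ of $X$.
Let $V_i=C\times\N^{i+1}$, and let $p_i$ forget the last coordinate.
To $v=(c,k_0,\dots,k_i)$ assign the color $c$ and the set
\[F_v=X_c\cap E^c_{0k_0}\cap\dots\cap E^c_{ik_i}\ \subset\
X_c\cap\overline U_{0k_0}\cap\dots\cap\overline U_{ik_i}.\]
The displayed inclusion shows that the family $(F_v)_{v\in V_i}$ is locally finite and star-finite,
and \eqref{nested} holds.
Define
\[K_i=\{\text{simplexes of the nerve whose vertices have pairwise distinct colors}\}.\]
This complex is countable and locally finite.
Since $p_i$ preserves colors, it sends $K_{i+1}$ into $K_i$ and is injective on each simplex of $K_{i+1}$.
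Hence $Y=\lim|K_i|$ is a $\nabla$-space.

Let us verify the hypothesis of Proposition \ref{nerves}.
Fix $i$ and a point $a\in X$, and choose $c$ with $a\in A_c$.
For each $j\le i$ let $k_j$ be the unique index such that $a\in E^c_{jk_j}$.
By local finiteness, the set
\[O=\Int X_c\setminus\bigcup_{j\le i}\ \bigcup_{k\ne k_j}E^c_{jk}\]
is an open neighborhood of $a$.
Since each $(E^c_{jk})_k$ covers $X$, a point $x\in O$ lies in $E^c_{jk_j}$ for all $j\le i$.
So $v=(c,k_0,\dots,k_i)$ is a vertex of $K_i(x)$, and it is the only one of color $c$.
Thus a simplex $S\in K_i(x)$ either contains $v$ or has no vertex of color $c$, and in both cases
$S\cup\{v\}\in K_i(x)$.
That is, $v$ is an apex of $K_i(x)$ for all $x\in O$.
By Proposition \ref{nerves}, $Y$ is Polish and we have a cell-like perfect map $\xi\colon Y\to X$ which is
a fine shape equivalence.

Finally, let $U\subset X$ be an open set which meets $X_c$ for at most $n+1$ colors $c$.
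For $x\in U$ the complex $K_i(x)$ lies in the $n$-skeleton $K_i^{(n)}$.
Hence $\xi^{-1}(U)\subset\lim|K_i^{(n)}|$, and $\dim\xi^{-1}(U)\le n$ by (D3).
As $(X_c)$ is locally finite, every point of $X$ has such a neighborhood $U$ for some $n$, so $Y$ is locally
finite-dimensional.
If $\dim X\le n$, there are $n+1$ colors in all, and $U=X$ gives $\dim Y\le n$.
\end{proof}

\end{document}
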